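\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Pow}{{\mathcal P}}
\newcommand{\res}{\upharpoonright}
\newcommand{\bv}[1]{[\![#1]\!]}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Fn}{Fn}

\begin{document}

\begin{center}
{\large\bf Every Possible Size of an Ultrapower of $\omega$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}

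\small
The size of an ultrapower of $\omega$ is either $\aleph_0$ or a cardinal
of uncountable cofinality. In \S 1 we show that, relative to two
supercompact cardinals, this may be the only restriction: there is a
model of CH in which \emph{every} cardinal of uncountable cofinality is
the size of an ultrapower of $\omega$. This extends the work of Jin and
Shelah on two questions of Chang and Keisler. In \S 2 we prove in ZFC
that CH cannot be replaced by GCH: if $2^{\aleph_1}<\aleph_\omega$, then
no singular cardinal of cofinality $\omega_1$ is such a size. We also
show that CH together with an ultrapower of $\omega$ of size
$\aleph_{\omega_1}$ is equiconsistent with a measurable cardinal.
\end{quote}

\setcounter{section}{-1}

\section{On Notation and Cohen Algebras}

Following Jin and Shelah \cite{JS}, we obtain ultrafilters on a set $X$
from ultrafilters on a quotient $\Pow(X)/\D$. Our quotients are
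generalized Cohen algebras. The new point is that the Boolean ultrapower
can be made much smaller than the number of generators of the algebra.
This section fixes the notation and proves three standard lemmas. See
\cite{Jech} for background on forcing and large cardinals.

The letters $\gamma,\delta,\theta,\kappa,\lambda,\mu,\nu,\rho,\sigma$
stand for infinite cardinals. Inaccessible and Mahlo mean strongly
inaccessible and strongly Mahlo. We write ${}^i\lambda$ for the set of
functions from an ordinal $i$ to $\lambda$, and $\rho^X/\F$ for the
ultrapower of $\rho$ by an ultrafilter $\F$ on $X$. A filter is
$\sigma$-complete iff it is closed under intersections of fewer than
$\sigma$ sets, so every filter is $\omega$-complete. A forcing is
$\nu$-closed iff its descending sequences of length $<\nu$ have lower
bounds. Such a forcing adds no sequences of ordinals of length $<\nu$,
and if $\nu$ is Mahlo, then $\nu$ remains Mahlo.

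Let $\Fn(I,2,\nu)$ be the set of partial functions from $I$ to $2$ of
size $<\nu$, ordered by reverse inclusion. We call its members
\emph{conditions} and view them as a dense subset of the Boolean
completion $\B(\nu,I)$. For inaccessible $\nu$ this forcing is
$\nu$-directed closed and has the $\nu^+$-c.c., so it preserves cardinals
and cofinalities.

Suppose every subset of size $\leqslant\rho$ of a Boolean algebra $\B$
has a join. Then $\rho^{\B}$ is the set of functions $t:\rho\to\B$ such
that $t(\xi)\wedge t(\xi')=0$ for $\xi\neq\xi'$ and
$\bigvee_{\xi<\rho}t(\xi)=1$. Put
\[\bv{s=t}=\bigvee_{\xi<\rho}(s(\xi)\wedge t(\xi)),\qquad
\bv{s\neq t}=-\bv{s=t}.\]
For an ultrafilter $\E$ on $\B$, the Boolean ultrapower $\rho^{\B}/\E$ is
the quotient of $\rho^{\B}$ by the equivalence relation $\bv{s=t}\in\E$.
If $\sigma\leqslant\rho$, we regard $\sigma^{\B}$ as a subset of
$\rho^{\B}$.

\begin{Lemma}\label{iso} (folklore)
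Let $\D$ be a $\rho^+$-complete filter on $X$, let $\E$ be an ultrafilter
on $\B=\Pow(X)/\D$, and let $\F=\{A\subseteq X:[A]_{\D}\in\E\}$. Then
$|\rho^X/\F|=|\rho^{\B}/\E|$.
\end{Lemma}

\noindent{\bf Proof:}\quad
The map $A\mapsto[A]_{\D}$ takes unions of $\rho$ sets to joins. Hence
for $f:X\to\rho$ the function $\hat f(\xi)=[f^{-1}\{\xi\}]_{\D}$ belongs
to $\rho^{\B}$, and
$\bv{\hat f=\hat g}=[\{x:f(x)=g(x)\}]_{\D}$. Every $t\in\rho^{\B}$ has
the form $\hat f$: pick $A_\xi$ with $[A_\xi]_{\D}=t(\xi)$, and let
$f(x)$ be the least $\xi$ with $x\in A_\xi$, or $0$ if there is none.
\quad$\Box$

\bigskip

Say that a filter $\D$ on $X$ has \emph{type $(\nu,\theta)$} iff $\D$ is
$\nu^+$-complete and $\Pow(X)/\D\cong\B(\nu,\theta)$. Such filters come
from a classical computation, which goes back to Solovay and Prikry. A
version of it is used in \cite{JS}.

\begin{Lemma}\label{quotient}
Let $\U$ be a countably complete ultrafilter on $X$ with ultrapower
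embedding $j:V\to M$. Suppose $\nu$ is inaccessible and
$\nu<\crit(j)<\delta$. Let $\theta=|\delta^X/\U|$. Then, after forcing
with $\Fn(\delta,2,\nu)$, there is a filter of type $(\nu,\theta)$
on $X$.
\end{Lemma}

\noindent{\bf Proof:}\quad
We use the isomorphic forcing $\PP=\Fn(\delta\times\delta,2,\nu)$. Let
$G\subseteq\PP$ be generic. As $j(\nu)=\nu$ and $M$ is closed under
$\nu$-sequences, $j(\PP)=\Fn(j(\delta\times\delta),2,\nu)$. Let
\[I=j(\delta\times\delta)\smallsetminus j''(\delta\times\delta),
\qquad\Q=\Fn(I,2,\nu).\]
Since $I\supseteq\{\crit(j)\}\times j(\delta)$, we have $|I|=\theta$.
The definition of $\Q$ gives the same poset in $V$ and in $V[G]$, and
$(p,q)\mapsto j(p)\cup q$ is an isomorphism of $\PP\times\Q$ with
$j(\PP)$. So if $H\subseteq\Q$ is generic over $V[G]$, then
$K=\{j(p)\cup q:p\in G,\ q\in H\}$ is $j(\PP)$-generic over $V$, and $j$
lifts to an elementary embedding $j^+:V[G]\to M[K]$ with $j^+(G)=K$.

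In $V[G]$ define $h:\Pow(X)\to\B(\nu,I)$ by
\[h(A)=\bv{\,[\mathrm{id}]_{\U}\in j^+(A)\,}.\]
This is a homomorphism. It takes unions of $\nu$ sets to joins, because
$\crit(j)>\nu$. Thus $\D=h^{-1}\{1\}$ is a $\nu^+$-complete filter, and
it remains to see that $h$ is onto.

Let $b\in\B(\nu,I)$ have the $\PP$-name $\dot b$. In $V$ choose a maximal
antichain of $j(\PP)$ consisting of conditions $j(p)\cup q$ such that
either $p\Vdash q\leqslant\dot b$ or $p\Vdash q\wedge\dot b=0$. Let $Z$
be the set of its members of the first kind. Then $b$ is the Boolean
value of ``$Z\cap K\neq\emptyset$''. Since $|Z|\leqslant\nu$, we have
$Z\in M$, say $Z=[x\mapsto Z_x]_{\U}$. Put
$A=\{x:Z_x\cap G\neq\emptyset\}$. Then $[\mathrm{id}]_{\U}\in j^+(A)$ iff
$Z\cap K\neq\emptyset$, and so $h(A)=b$.\quad$\Box$

\bigskip

Recall that the L\'evy collapse $\mathrm{Col}(\omega,{<}\mu)$ of an
inaccessible $\mu$ forces CH and $\mu=\omega_1$, and preserves cardinals
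and cofinalities $\geqslant\mu$. The cardinals of uncountable cofinality
in the extension are exactly the old cardinals of cofinality
$\geqslant\mu$.

\begin{Lemma}\label{collapse}
Let $\mu$ be inaccessible and let $\F$ be an ultrafilter on $X$ with
$|\omega^X/\F|=|\mu^X/\F|=\lambda$. Then, after forcing with
$\mathrm{Col}(\omega,{<}\mu)$, every ultrafilter $\F'\supseteq\F$ on $X$
satisfies $|\omega^X/\F'|=\lambda$.
\end{Lemma}

\noindent{\bf Proof:}\quad
Since $\lambda\geqslant\mu$, it remains a cardinal. Old functions which
differ modulo $\F$ differ modulo $\F'$, so
$|\omega^X/\F'|\geqslant\lambda$. Let $\C$ be the completion of the
collapse. Then $|\omega^{\C}|=\mu$. A name $\dot f$ for a function from
$X$ to $\omega$ gives a function $g:X\to\omega^{\C}$ in $V$, where
$g(x)(n)=\bv{\dot f(x)=n}$. If two names give functions which agree on a
set in $\F$, then their interpretations agree on that set. Hence
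$|\omega^X/\F'|\leqslant\lambda$.\quad$\Box$

\section{Any Cardinal of Uncountable Cofinality as the Size of an
Ultrapower of $\omega$}

Let $\lambda=|\omega^X/\F|$. If $\F$ is countably complete, then
$\lambda=\aleph_0$. Otherwise $\lambda^{\aleph_0}=\lambda$ by a theorem
of Keisler \cite{Keisler} (see Lemma \ref{count}), and so
$\cf\lambda>\omega$. Regular ultrafilters give only the sizes
$2^{\rho}$. Chang and Keisler \cite{CK} asked whether $\lambda$ can be
singular, and whether it can be inaccessible.

Magidor \cite{Magidor} used huge cardinals to obtain ultrapowers smaller
than the regular ones. More recently Eskew and Hayut \cite{EH} built a
model of GCH realizing all the values which GCH permits for sizes of
ultrapowers among the $\aleph_n$'s. For limit cardinals, the best results
known to us are those of Jin and Shelah \cite{JS}, who answered both
questions of Chang and Keisler. Call a supercompact $\kappa$
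\emph{indestructible} iff its supercompactness survives all
$\kappa$-directed closed forcing. For such a $\kappa$ they showed that
$\kappa$ itself, and every $\lambda$ with $\lambda^\kappa=\lambda$, is
the size of an ultrapower of $\omega$. All these sizes have cofinality at
least $\kappa$. This leaves out $\aleph_{\omega_1}$, $\beth_{\omega_1}$
and the first inaccessible, and suggests the following question.

\begin{Question}\label{question}
Is it consistent that every cardinal of uncountable cofinality is the
size of an ultrapower of $\omega$?
\end{Question}

Our main theorem gives a positive answer.

\begin{Theorem}\label{main}
Suppose GCH holds and there are two supercompact cardinals. Then there is
a forcing extension in which CH holds and, for every uncountable cardinal
$\lambda$,
\[\lambda\text{ is the size of an ultrapower of }\omega
\quad\Longleftrightarrow\quad\cf\lambda>\omega.\]
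\end{Theorem}

\begin{Remark}
GCH can be forced while preserving supercompact cardinals \cite{Menas},
so it adds no consistency strength. In the model of Theorem \ref{main}
the sizes include $\aleph_{\omega_1}$, $\beth_{\omega_1}$ and every
inaccessible cardinal. The forcing is a set, so all sufficiently large
inaccessibles of the ground model survive.
\end{Remark}

For any prescribed initial segment of the cardinals a measurable is
enough. We show in \S 2 that it is also needed.

\begin{Theorem}\label{measurable}
Suppose GCH holds, $\kappa$ is measurable and $\delta>\kappa$ is regular.
Then there is a forcing extension, preserving all cardinals
$\geqslant\kappa$, in which CH holds, $\aleph_{\omega_1}<\kappa$, and
every cardinal $\lambda\leqslant\delta$ of uncountable cofinality equals
$|\omega^\kappa/\F|$ for some ultrafilter $\F$ on $\kappa$.
\end{Theorem}

Under the hypothesis of \cite{JS}, with no further forcing, the same
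method weakens $\lambda^\kappa=\lambda$ to $\lambda^{<\kappa}=\lambda$.
This covers both results quoted above, and also singular strong limit
cardinals of cofinality $\kappa$.

\begin{Theorem}\label{indestructible}
Let $\kappa$ be an indestructible supercompact cardinal, and let
$\delta^{<\kappa}=\delta$ and
$\lambda^{<\kappa}=\lambda\leqslant2^\delta$. Then
$|\omega^\delta/\F|=\lambda$ for some ultrafilter $\F$ on $\delta$.
\end{Theorem}

All three theorems rest on the next lemma. We view the $\theta$
generators of a Cohen algebra as branches through a tree with $\lambda$
nodes, and we identify two partitions whenever they look the same on a
suitable level. Coding many coordinates by few restrictions is familiar
from the Engelking--Kar{\l}owicz theorem \cite{EK}. In one case we also
reflect dense sets to small pieces of the algebra. For algebras of
density $\nu$ this kind of reflection is used by Huberich
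\cite{Huberich} and in \cite{JS}. Mahloness lets us use it at any
density.

\begin{Lemma}\label{key}
Let $\nu$ be Mahlo, let $\sigma<\nu$ be regular, and suppose
\[\lambda^{<\nu}=\lambda\leqslant\theta\leqslant\max(\lambda^+,2^\nu).\]
Let $\B=\B(\nu,\theta)$. Then there are a set $\E_0\subseteq\B$ and
functions $t_\alpha\in\sigma^{\B}$ for $\alpha<\lambda$, all of whose
values are conditions, such that:
\begin{enumerate}
\item every subset of $\E_0$ of size $<\sigma$ has a nonzero meet;
\item for every ultrafilter $\E\supseteq\E_0$, the $t_\alpha$ are
pairwise inequivalent modulo $\E$, and $|\nu^{\B}/\E|\leqslant\lambda$.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof:}\quad
Let $\gamma$ be the least cardinal with $\lambda^\gamma>\lambda$. Then
$\gamma$ is regular, $\nu\leqslant\gamma\leqslant\lambda$, and
$\lambda^\gamma\geqslant\max(\lambda^+,2^\nu)\geqslant\theta$. So we may
assume that $\B=\B(\nu,I)$, where $I\subseteq{}^\gamma\lambda$ has size
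$\theta$ and contains all constant sequences. For $i<\gamma$ and $a\in I$
let $\pi_i(a)=a\res i$.

Split the constant sequences into disjoint sets $I_\alpha$
($\alpha<\lambda$) of size $\sigma$. There is a maximal antichain of size
$\sigma$ consisting of conditions with domain contained in $I_\alpha$:
order $I_\alpha$ in type $\sigma$, and take the conditions which specify
the position of the first $1$, together with the zero function on
$I_\alpha$. Let $t_\alpha\in\sigma^{\B}$ enumerate this antichain without
repetition.

For $t\in\nu^{\B}$ let $D_t$ be the dense open set of conditions $p$ such
that $p\leqslant t(\xi)$ for some $\xi<\nu$. Denote this $\xi$ by
$v_t(p)$.

\medskip

{\bf Claim \ref{key}.1.}\quad For each $t\in\nu^{\B}$ there are an
inaccessible $\rho_t$ with $\sigma<\rho_t\leqslant\nu$, an ordinal $i_t$
with $0<i_t<\gamma$, and a set $A_t\subseteq I$ of size
$\leqslant\rho_t$, such that:
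\begin{enumerate}
\item[(a)] $\pi_{i_t}$ is one-to-one on $A_t$;
\item[(b)] $D_t\cap\Fn(A_t,2,\rho_t)$ is dense in $\Fn(A_t,2,\rho_t)$;
\item[(c)] $\rho_t=\nu$ if $\gamma>\nu$, and $\rho_t=i_t$ if
$\gamma=\nu$.
\end{enumerate}

\medskip

Proof of Claim \ref{key}.1:\quad
Let $A$ be the union of the domains of the members of a maximal antichain
contained in $D_t$. Then $|A|\leqslant\nu$. Every $p\in\Fn(A,2,\nu)$ is
compatible with a member of the antichain, so $D_t\cap\Fn(A,2,\nu)$ is
dense in $\Fn(A,2,\nu)$.

Case 1:\quad $\gamma>\nu$. Let $A_t=A$ and $\rho_t=\nu$. Since $\gamma$
is regular, every sufficiently large $i_t<\gamma$ satisfies (a).

Case 2:\quad $\gamma=\nu$. Write $A$ as a continuous increasing union
$\bigcup_{\eta<\nu}A^\eta$ with $|A^\eta|\leqslant|\eta|$. For each
$\eta<\nu$, fewer than $\nu$ conditions have domain contained in
$A^\eta$. So there is $g(\eta)<\nu$ such that each of them has an
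extension in $D_t$ with domain contained in $A^{g(\eta)}$, and such that
$\pi_{g(\eta)}$ is one-to-one on $A^\eta$. Since $\nu$ is Mahlo, some
inaccessible $\rho$ with $\sigma<\rho<\nu$ is closed under $g$. Let
$\rho_t=i_t=\rho$ and $A_t=A^\rho$. Every subset of $A^\rho$ of size
$<\rho$ lies in some $A^\eta$ with $\eta<\rho$, and then $g(\eta)<\rho$
and $|A^{g(\eta)}|<\rho$. This gives (a) and (b).
\quad$\Box$ (Claim \ref{key}.1)

\medskip

Fix such $\rho_t,i_t,A_t$ for each $t$, and let
$\bar A_t=\pi_{i_t}[A_t]$. By (a), $\pi_{i_t}$ induces an isomorphism of
$\Fn(A_t,2,\rho_t)$ with $\Fn(\bar A_t,2,\rho_t)$. It carries the
restriction of $v_t$ to $D_t\cap\Fn(A_t,2,\rho_t)$ to a function
$\bar v_t$. By (b), the domain of $\bar v_t$ is dense in
$\Fn(\bar A_t,2,\rho_t)$. The \emph{code} of $t$ is
\[c(t)=(\rho_t,i_t,\bar A_t,\bar v_t).\]

There are at most $\lambda$ codes $(\rho,i,\bar A,\bar v)$. Indeed, in
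both cases $\rho,i<\gamma\leqslant\lambda$. Given $\rho$ and $i$, there
are at most $|{}^i\lambda|^\rho=\lambda$ choices for $\bar A$. Finally
$|\Fn(\bar A,2,\rho)|\leqslant\rho$, so there are at most
$\nu^\rho\leqslant\lambda$ choices for $\bar v$. It follows that (2)
holds for
\[\E_0=\{\bv{s=t}:s,t\in\nu^{\B},\ c(s)=c(t)\}\cup
\{\bv{t_\alpha\neq t_\beta}:\alpha<\beta<\lambda\}.\]
The next claim gives (1).

\medskip

{\bf Claim \ref{key}.2.}\quad Let $S\subseteq\nu^{\B}$ and
$Y\subseteq\lambda$ have size $<\sigma$. Then there is a condition $p$
such that $p\leqslant\bv{s=t}$ for all $s,t\in S$ with $c(s)=c(t)$, and
$p\leqslant\bv{t_\alpha\neq t_\beta}$ for all distinct
$\alpha,\beta\in Y$.

\medskip

Proof of Claim \ref{key}.2:\quad
Call a condition $p$ \emph{$i$-coherent} iff $p(a)=p(b)$ whenever
$a,b\in\dom p$ and $a\res i=b\res i$. In that case let $\pi_ip$ be the
function on $\pi_i[\dom p]$ which sends $a\res i$ to $p(a)$. An
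$i$-coherent condition is $i'$-coherent for every $i'\geqslant i$.

Choose distinct ordinals $\xi_\alpha<\sigma$ for $\alpha\in Y$, and let
$p_0=\bigcup_{\alpha\in Y}t_\alpha(\xi_\alpha)$. This is a condition of
size $\leqslant\sigma$, and it lies below $\bv{t_\alpha\neq t_\beta}$ for
distinct $\alpha,\beta\in Y$. It is $1$-coherent, as its domain consists
of constant sequences.

List the codes of the members of $S$ as
$c_\zeta=(\rho_\zeta,i_\zeta,\bar A_\zeta,\bar v_\zeta)$ for
$\zeta<\zeta^*$, where $\zeta^*<\sigma$, so that the $i_\zeta$ are
nondecreasing. By (c) the $\rho_\zeta$ are nondecreasing too. Starting
from $p_0$, we build a $\subseteq$-increasing sequence of conditions
$p_\zeta$ ($\zeta\leqslant\zeta^*$) such that, for $\zeta<\zeta^*$,
\[p_\zeta\text{ is }i_\zeta\text{-coherent and }|p_\zeta|<\rho_\zeta.
\tag{$*$}\]
At limit stages take unions. This keeps $(*)$, by the monotonicity of the
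$i_\zeta$ and $\rho_\zeta$, and because $\rho_\zeta$ is regular and
larger than $\sigma$.

Suppose $p_\zeta$ is given, and write $c_\zeta=(\rho,i,\bar A,\bar v)$.
By $(*)$, $(\pi_ip_\zeta)\res\bar A$ belongs to $\Fn(\bar A,2,\rho)$.
Extend it to some $\bar q\in\dom\bar v$. Since
$\dom\bar q\subseteq\bar A$, the union $r=\pi_ip_\zeta\cup\bar q$ is a
function. For each $t\in S$ with $c(t)=c_\zeta$ let
\[q_t=\{(a,\bar q(a\res i)):a\in A_t,\ a\res i\in\dom\bar q\}.\]
By the definition of the code, $q_t\in D_t$, $|q_t|<\rho$ and
$v_t(q_t)=\bar v(\bar q)$. Put
\[p_{\zeta+1}=p_\zeta\cup\bigcup\{q_t:t\in S,\ c(t)=c_\zeta\}.\]
Every term of this union is a restriction of $r\circ\pi_i$. Hence
$p_{\zeta+1}$ is a function and is $i$-coherent. Its size is $<\rho$
because $|S|<\sigma<\rho$. So $(*)$ is maintained. Moreover,
$p_{\zeta+1}\leqslant t(\bar v(\bar q))$ for every $t\in S$ with code
$c_\zeta$, and so $p_{\zeta+1}\leqslant\bv{s=t}$ for any two such $s,t$.
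Thus $p=p_{\zeta^*}$ is as required.
\quad$\Box$ (Claim \ref{key}.2 and Lemma \ref{key})

\begin{Lemma}\label{step}
Let $\nu$ be Mahlo, and let $\sigma<\nu$ be either $\omega$ or strongly
compact. Suppose $X$ carries a filter $\D$ of type $(\nu,\theta)$, and
\[\lambda^{<\nu}=\lambda\leqslant\theta\leqslant\max(\lambda^+,2^\nu).\]
Then there is a $\sigma$-complete ultrafilter $\F$ on $X$ with
$|\sigma^X/\F|=|\nu^X/\F|=\lambda$.
\end{Lemma}

\noindent{\bf Proof:}\quad
Identify $\Pow(X)/\D$ with $\B=\B(\nu,\theta)$, and take $\E_0$ from
Lemma \ref{key}. By (1) and the completeness of $\D$, the sets $A$ with
$[A]_{\D}\in\E_0\cup\{1\}$ generate a proper $\sigma$-complete filter. By
the assumption on $\sigma$, it extends to a $\sigma$-complete ultrafilter
$\F$. Then $\E=\{[A]_{\D}:A\in\F\}$ is an ultrafilter containing $\E_0$,
and (2) gives
\[\lambda\leqslant|\sigma^{\B}/\E|\leqslant|\nu^{\B}/\E|
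\leqslant\lambda.\]
Apply Lemma \ref{iso} with $\rho=\sigma$ and with $\rho=\nu$.
\quad$\Box$

\bigskip

The proof of Theorem \ref{main} uses Lemma \ref{step} twice, for the
following reason. If GCH holds and $\cf\lambda<\kappa<\lambda$, then a
normal measure on $\Pow_\kappa(\lambda)$ gives an ultrapower of $\kappa$
of size $\lambda^{++}$. One application of the lemma takes us from
$\lambda^{++}$ to $\lambda^+$, and keeps enough completeness for a second
one, which takes us to $\lambda$.

\bigskip

\noindent{\bf Proof of Theorem \ref{main}:}\quad
Let $\sigma<\kappa$ be supercompact and let $\mu<\sigma$ be Mahlo.
By GCH,
\[\lambda^{<\mu}=\lambda\text{ for every cardinal }\lambda
\text{ with }\cf\lambda\geqslant\mu.\tag{$\dagger$}\]
Every forcing below, except the last, is $\mu$-closed. So it preserves
$(\dagger)$ and the Mahloness of $\mu$.

First make $\sigma$ indestructible by Laver's forcing \cite{Laver}. This
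forcing has size $\sigma$, and it is $\mu$-closed when the iteration is
started above $\mu$. Call the resulting model $V$. In $V$ the cardinal
$\kappa$ is still supercompact, and $2^\rho=\rho^+$ for all
$\rho\geqslant\sigma$. In particular $\theta^{<\theta}=\theta$ for all
regular $\theta>\sigma$.

Fix a Mahlo cardinal $\nu$ with $\sigma<\nu<\kappa$. Let $V_1$ be a
generic extension of $V$ by $\Fn(\kappa^+,2,\nu)$, and let $V_2$ be a
generic extension of $V_1$ by $\Fn(\nu,2,\mu)$. The models $V,V_1,V_2$
have the same cardinals and cofinalities. In $V_1$ the cardinal $\sigma$
is supercompact, $\nu$ is Mahlo, and $2^\nu\geqslant\kappa^+$. In $V_2$
we have $2^\mu\geqslant\nu$.

\medskip

{\bf Claim \ref{main}.1.}\quad In $V_1$, for every regular
$\theta\geqslant\nu$ there is a $\sigma$-complete ultrafilter $\U$ on
some set $X$ with $|\sigma^X/\U|=|\nu^X/\U|=\theta$.

\medskip

Proof of Claim \ref{main}.1:\quad
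Let $\rho=\max(\theta,\kappa)$. In $V$ let $X=\Pow_\kappa(\rho)$, and let
$j:V\to M$ be the ultrapower by a normal fine measure on $X$. Then
$\crit(j)=\kappa$. Since $\Pow(\rho)\subseteq M$ and $j(\kappa)>\rho$ is
inaccessible in $M$, we have $j(\kappa)>2^\rho$. Since $|X|=\rho$, we
have $|j(\kappa^+)|\leqslant(\kappa^+)^\rho=\rho^+$. Hence
$|j(\kappa^+)|=\rho^+$. By Lemma \ref{quotient} with $\delta=\kappa^+$,
the set $X$ carries a filter of type $(\nu,\rho^+)$ in $V_1$.

In $V_1$ we still have $\theta^{<\nu}=\theta$, and
\[\theta\leqslant\rho^+=\max(\theta^+,\kappa^+)\leqslant
\max(\theta^+,2^\nu).\]
So Lemma \ref{step} applies, with $\theta$ and $\rho^+$ in place of
$\lambda$ and $\theta$.\quad$\Box$ (Claim \ref{main}.1)

\medskip

{\bf Claim \ref{main}.2.}\quad In $V_2$, for every $\lambda$ with
$\cf\lambda\geqslant\mu$ there is an ultrafilter $\F$ on some set $X$
with $|\omega^X/\F|=|\mu^X/\F|=\lambda$.

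\medskip

Proof of Claim \ref{main}.2:\quad
Let $\theta=\max(\lambda^+,\nu)$, and take $X$ and $\U$ in $V_1$ from
Claim \ref{main}.1. As $\U$ is $\sigma$-complete and
$|\sigma^X/\U|>\sigma$, its embedding has critical point $\sigma$. We
have $\mu<\sigma<\nu$ and $|\nu^X/\U|=\theta$. Apply Lemma
\ref{quotient} over $V_1$, with $\mu$ and $\nu$ in place of $\nu$ and
$\delta$. It shows that $X$ carries a filter of type $(\mu,\theta)$ in
$V_2$. In $V_2$, by $(\dagger)$,
\[\lambda^{<\mu}=\lambda\leqslant\theta\leqslant\max(\lambda^+,2^\mu).\]
So Lemma \ref{step} applies, with $\omega$ and $\mu$ in place of $\sigma$
and $\nu$.\quad$\Box$ (Claim \ref{main}.2)

\medskip

Finally, force over $V_2$ with $\mathrm{Col}(\omega,{<}\mu)$. The
extension satisfies CH. Each of its cardinals of uncountable cofinality
has cofinality $\geqslant\mu$ in $V_2$, and so it is the size of an
ultrapower of $\omega$ by Claim \ref{main}.2 and Lemma \ref{collapse}.
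The converse implication holds in ZFC, as noted at the beginning of this
section.\quad$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{measurable}:}\quad
Let $\mu<\kappa$ be Mahlo and let $\U$ be a normal measure on $\kappa$.
By GCH, $|\delta^\kappa/\U|=\delta$ and $(\dagger)$ holds. Force with
$\Fn(\delta,2,\mu)$. In the extension $\mu$ is Mahlo, $(\dagger)$ holds,
and $2^\mu\geqslant\delta$. By Lemma \ref{quotient}, $\kappa$ carries a
filter of type $(\mu,\delta)$. So for each $\lambda\leqslant\delta$ with
$\cf\lambda\geqslant\mu$, Lemma \ref{step} gives an ultrafilter $\F$ on
$\kappa$ with $|\omega^\kappa/\F|=|\mu^\kappa/\F|=\lambda$. Now force
with $\mathrm{Col}(\omega,{<}\mu)$ and use Lemma \ref{collapse}. The new
$\aleph_{\omega_1}$ is the old $\mu^{+\mu}$, which is below $\kappa$.
\quad$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{indestructible}:}\quad
Jin and Shelah \cite{JS} prove that if $\kappa$ is indestructible,
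$\delta^{<\kappa}=\delta$ and
$\kappa\leqslant\lambda\leqslant2^\delta$, then there is a
$\kappa$-complete filter $\D$ on $\delta$ such that
$\Fn(\lambda,2,\kappa)$ embeds densely into $\A=\Pow(\delta)/\D$. So we
may view $\A$ as a subalgebra of $\B=\B(\kappa,\lambda)$ containing all
conditions. By density, joins in $\A$ are joins in $\B$.

Apply Lemma \ref{key} with $\sigma=\omega$, $\nu=\kappa$ and
$\theta=\lambda$, and extend $\E_0$ to an ultrafilter $\E$ on $\B$. Then
$\omega^{\A}/(\E\cap\A)$ embeds into $\kappa^{\B}/\E$ and contains the
classes of all the $t_\alpha$. Hence it has size $\lambda$, and Lemma
\ref{iso} gives the desired $\F$.\quad$\Box$

\section{Cardinals Which Cannot Be the Size of an Ultrapower of $\omega$}

An ultrafilter $\F$ on $X$ is \emph{$(\omega,\rho)$-regular} iff there
are finite sets $w(x)\subseteq\rho$ for $x\in X$ such that
$\{x:\alpha\in w(x)\}\in\F$ for every $\alpha<\rho$. Every countably
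incomplete ultrafilter is $(\omega,\omega)$-regular.

The model of Theorem \ref{main} satisfies CH, but $2^{\aleph_1}$ is very
large there. One would like to have a positive answer to Question
\ref{question} together with GCH. In this section we show that this is
impossible: a positive answer requires $2^{\aleph_1}>\aleph_\omega$.

We need two lemmas. The first is a counting argument of Keisler
\cite{Keisler}. The second adapts the argument of Benda and Ketonen
\cite{BK}, which derives regularity from eventually different functions.

\begin{Lemma}\label{count} (Keisler)
Let $\F$ be an ultrafilter on $X$ and let $\lambda=|\omega^X/\F|$. Then
$\lambda^\rho\leqslant|(2^\rho)^X/\F|$. If $\F$ is
$(\omega,\rho)$-regular, then $\lambda^\rho=\lambda$.
\end{Lemma}

\noindent{\bf Proof:}\quad
Given a $\rho$-sequence in $\omega^X/\F$, choose representatives
$f_\alpha$ ($\alpha<\rho$), and define $g:X\to{}^\rho\omega$ by
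$g(x)=\langle f_\alpha(x):\alpha<\rho\rangle$. The class of $g$
determines the class of each $f_\alpha$, which proves the inequality. If
$w$ witnesses regularity, let $g(x)$ list only the values $f_\alpha(x)$
for $\alpha\in w(x)$, in increasing order of $\alpha$. The class of $g$
still determines the class of each $f_\alpha$, and now $g$ takes values
in the countable set ${}^{<\omega}\omega$.\quad$\Box$

\begin{Lemma}\label{cofinality}
Let $\F$ be an ultrafilter on $X$ and let $1\leqslant k<\omega$. If the
linear order $\aleph_k^X/\F$ has cofinality $>\aleph_{k+1}$, then $\F$ is
$(\omega,\omega_1)$-regular.
\end{Lemma}

\noindent{\bf Proof:}\quad
Let $N$ be the ultrapower of $(H(\chi),\in)$ by $\F$, for a large regular
$\chi$. We identify an element of $N$ with the set of its members in the
sense of $N$.

\medskip

{\bf Claim \ref{cofinality}.1.}\quad Let $m<\omega$ and
$N\models|y|<\aleph_m$. Let $Z$ be any subset of $y$ of size
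$\aleph_{m+1}$ in $V$. Then some set which is finite in $N$ contains
$\aleph_1$ members of $Z$.

\medskip

Proof of Claim \ref{cofinality}.1:\quad
We use induction on $m$. For $m=0$ take $y$ itself. Let $m>0$. Then $y$
is the union of a chain of sets $y_a\in N$, indexed by
$a\in\aleph_{m-1}^X/\F$, with $N\models|y_a|<\aleph_{m-1}$. The union of
a chain of sets of size $\leqslant\aleph_{m-1}$ has size
$\leqslant\aleph_m$. Hence $|Z\cap y_a|\geqslant\aleph_m$ for some $a$,
and the induction hypothesis applies to $y_a$.
\quad$\Box$ (Claim \ref{cofinality}.1)

\medskip

By hypothesis there is $d:X\to\aleph_k$ which is above every constant
function modulo $\F$. Let $e_\beta:\aleph_k\to\aleph_k$
($\beta<\aleph_{k+1}$) be strictly increasing in $\beta$ modulo bounded
sets. The classes $[e_\beta\circ d]_{\F}$ are pairwise distinct. By
hypothesis again, they all lie below some $y\in\aleph_k^X/\F$. Apply the
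claim with $m=k$. After passing to $\aleph_1$ of the functions and
renumbering them, we get finite sets $u(x)$ such that
\[\{x:e_\beta(d(x))\in u(x)\}\in\F\quad\text{for every }
\beta<\omega_1.\]
Let $w(x)$ be the set of $\beta<\omega_1$ such that
\[e_\beta(d(x))\in u(x)\quad\text{and}\quad
e_\beta(d(x))\neq e_\alpha(d(x))\text{ for all }\alpha<\beta.\]
Then $|w(x)|\leqslant|u(x)|$, so $w(x)$ is finite. Fix $\beta<\omega_1$.
Since $\beta$ is countable, there is $\zeta<\aleph_k$ beyond which
$e_\beta$ differs everywhere from each $e_\alpha$ with $\alpha<\beta$. As
$\{x:d(x)>\zeta\}\in\F$, we conclude that $\{x:\beta\in w(x)\}\in\F$.
\quad$\Box$

\begin{Theorem}\label{zfc}
Suppose $2^{\aleph_1}<\aleph_\omega$. If $\lambda>2^{\aleph_1}$ is the
size of an ultrapower of $\omega$, then $\lambda^{\aleph_1}=\lambda$. In
particular, no singular cardinal of cofinality $\omega_1$ is the size of
an ultrapower of $\omega$.
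\end{Theorem}

\noindent{\bf Proof:}\quad
Let $2^{\aleph_1}=\aleph_m$ and
$\lambda=|\omega^X/\F|\geqslant\aleph_{m+1}$. By Lemma \ref{count} we may
assume that $\F$ is not $(\omega,\omega_1)$-regular. We show by induction
on $k\leqslant m$ that $|\aleph_k^X/\F|\leqslant\lambda$. This is clear
for $k=0$. For $k\geqslant1$, each proper initial segment of
$\aleph_k^X/\F$ has size at most
$|\aleph_{k-1}^X/\F|\leqslant\lambda$, and by Lemma \ref{cofinality} the
order has cofinality at most $\aleph_{k+1}\leqslant\lambda$. This
completes the induction. Now Lemma \ref{count} gives
$\lambda^{\aleph_1}\leqslant|\aleph_m^X/\F|\leqslant\lambda$. The last
assertion follows from K\"onig's inequality
$\lambda^{\cf\lambda}>\lambda$.\quad$\Box$

\bigskip

Next we show that the hypothesis of Theorem \ref{measurable} is optimal.

\begin{Theorem}\label{equiconsistency}
The following are equiconsistent over ZFC:
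\begin{enumerate}
\item there is a measurable cardinal;
\item CH holds and some ultrapower of $\omega$ has size
$\aleph_{\omega_1}$.
\end{enumerate}
\end{Theorem}

\noindent{\bf Proof:}\quad
If (1) is consistent, then it is consistent with GCH (see \cite{Jech}),
and Theorem \ref{measurable} gives a model of (2).

Conversely, assume CH and $|\omega^X/\F|=\aleph_{\omega_1}$. Restricting
$\F$ to a member of least size, we may assume that $\F$ is uniform, that
is, all its members have size $|X|$. By CH, $X$ is uncountable. By Lemma
\ref{count}, $\F$ is not $(\omega,\omega_1)$-regular.

Donder \cite[Theorem 4.5]{Donder} proved that if no inner model has a
measurable cardinal, then every uniform ultrafilter on a cardinal
$\kappa$ is $(\omega,\rho)$-regular for all $\rho<\kappa$. This settles
the case $|X|>\aleph_1$. Deiser and Donder \cite[Theorem 3]{DD} proved
that the consistency of a uniform ultrafilter on $\omega_1$ which is not
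$(\omega,\omega_1)$-regular implies the consistency of an inaccessible
limit of measurable cardinals. This settles the case $|X|=\aleph_1$.
\quad$\Box$

\begin{Remark}
(1) By Theorem \ref{equiconsistency}, the conclusion of Theorem
\ref{main} requires at least a measurable cardinal. We do not know its
exact strength, nor whether one supercompact cardinal suffices.
(2) By Theorem \ref{zfc}, that conclusion implies
$2^{\aleph_1}>\aleph_\omega$. We do not know whether it is consistent
with $2^{\aleph_1}$ being smaller than every weakly inaccessible
cardinal.
\end{Remark}

\end{document}
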